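\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\title{\bf Nonsingular and finite-energy disclination vortices\\ in elastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axisymmetric vortices are studied in the full nonlinear $SO(2)$ gauge model of disclinations, with rotational dislocations included. The nonsingular $2\pi$ vortex sought by Pudlak and Osipov is proved to exist for all positive coupling constants. It belongs to a two-parameter family, its tail oscillates, and its energy is necessarily infinite. Finite energy is shown to quantize the elastic flux. When the disclination length $l_W$ is large compared with the dislocation length $l_\phi$, two vortices of finite energy are constructed in the unbounded medium, with no cut-off. One has flux $4\pi$ and is real-analytic everywhere. The other has flux $2\pi$, continuous stresses, and energy asymptotic to $4\pi\mu l_\phi^2\ln(l_W/l_\phi)$.
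\end{abstract}

\section{Introduction}

The magnetic vortex of the Abelian Higgs model \cite{NO} is the standard example of a line defect whose structure is fixed by the field equations alone. Its core is smooth, its energy per unit length is finite, and its flux is quantized. No closed formula for it is known, but its existence follows from minimizing the energy over axisymmetric fields \cite{BC}.

The wedge disclination of classical elasticity has none of these properties. Its stresses diverge logarithmically both on the line and at infinity \cite{deWit}. Nonlocal elasticity \cite{Povstenko}, gradient elasticity \cite{GA} and the field theory of elastoplasticity \cite{Lazar} remove the first divergence. These treatments are linear and retain the classical far field, so the energy in an unbounded body remains infinite. The 't~Hooft--Polyakov monopole has also been interpreted as a smooth distribution of defects, but in a medium without elastic stresses \cite{Katanaev}.

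The gauge model of Kadi\'c and Edelen \cite{KE,EL} is much closer to the Higgs model. It has an exact $2\pi$ vortex, singular on the axis \cite{O92,Kon,O93}. Pudlak and Osipov \cite{PO} added the energy of rotational dislocations and studied perturbations of this solution. They proposed that there is also a nonsingular $2\pi$ vortex of finite energy. They gave asymptotic forms at small and large distances and left open whether these belong to one solution. We know of no later treatment of this problem.

The aim of the present paper is to settle it and to find vortices that do have finite energy. Smooth $2\pi$ vortices with the proposed limits exist for all positive couplings, but no field with these limits has finite energy. Finite energy requires the winding number of the elastic field and the Frank index to differ by one. We construct such solutions, with fluxes $2\pi$ and $4\pi$, for $l_W\gg l_\phi$. This is the regime attributed to crystals and polycrystals in \cite{EL,PO}.

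Several standard tools are used. These are the direct method \cite{Dac}, the lower bound for a transition layer \cite{Modica}, a virial identity of the kind known in radial elasticity \cite{Ball}, and a radial version of the relaxed energy of tension-field theory \cite{Pipkin,LDR}.

Section 2 contains the model and its solutions near the axis. Flux quantization is derived in section 3. The smooth $2\pi$ vortices are constructed in section 4 and the vortices of finite energy in section 5. Each of these three sections ends with a theorem stating what has been proved. Section 6 discusses the results and their limits.

\section{Gauge model}

The static energy per unit length in the model of \cite{PO} is
\begin{equation}\label{energy}
{\cal E}=\int\Big\{\tfrac18\big[\lambda({\rm tr}E)^2+2\mu\,{\rm tr}E^2\big]+(s_1|\chi|^2+s_2)F_{12}^2\Big\}\,d^2x .
\end{equation}
Here $E_{AB}=B^i_AB^i_B-\delta_{AB}$ is the strain, $B_A^i=\partial_A\chi^i+\epsilon^i_j\chi^jW_A$ is the distortion, and $F_{12}=\partial_1W_2-\partial_2W_1$. We assume $\lambda,\mu,s_2>0$ and $s_1\ge0$. The characteristic lengths are $l_\phi=(s_1/\mu)^{1/2}$ and $l_W=(s_2/\mu)^{1/4}$.

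Put $M=\lambda+2\mu$, measure lengths in units of $(s_2/M)^{1/4}$, and let
\[
\rho=\frac\lambda M\in(0,1),\quad Y=1-\rho^2,\quad N_0=\sqrt{1+\rho},\quad
\e=\frac{s_1}{\sqrt{Ms_2}}=\sqrt{\frac\mu M}\,\frac{l_\phi^2}{l_W^2}.
\]
We use the ansatz
\begin{equation}\label{ansatz}
\chi^1+i\chi^2=F(r)e^{in\theta},\qquad W_A\,dx^A=W(r)\,d\theta,\qquad W(0)=0,
\end{equation}
with integer $n$. The flux is $2\pi\nu$, where $\nu=W(\infty)$ is the Frank index. The case considered in \cite{PO} is $n=\nu=1$. Write
\[
h=n-W,\quad w=F/r,\quad g=F',\quad f=wh,\quad m=1+\e F^2,
\]
\[
S_r=\tfrac12(g^2+\rho f^2-1-\rho),\qquad S_\theta=\rho S_r+\tfrac Y2(f^2-1).
\]
Thus $g$ and $f$ are the radial and hoop stretches, and $gS_r$ and $fS_\theta$ are the corresponding stresses. Then ${\cal E}=2\pi\sqrt{Ms_2}\,I_\e$, where
\begin{equation}\label{I}
I_\e=\int_0^\infty\Big(r\Phi+\frac{m\,h'^2}{r}\Big)dr,\qquad
\Phi=\tfrac12S_r^2+V(f),\qquad V=\tfrac Y8(1-f^2)^2 .
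\end{equation}
With $p=2mh'/r$, $\sigma=\Phi_g=gS_r$ and $T=r\sigma$, the field equations of (\ref{energy}) reduce to
\begin{equation}\label{EL}
p'=wFhS_\theta,\qquad T'=w\,(h^2S_\theta+2\e h'^2).
\end{equation}

The first equation is $(2mW'/r)'=-FfS_\theta$. Equation (34) in the arXiv version of \cite{PO} has the opposite sign, which disagrees with (\ref{energy}) and with equation (7) of that paper. The exponential tail found there is a consequence of this sign.

Below, a dot means $r\,d/dr$, and $t=r^2/2$. The letters $c$ and $C$ denote positive constants depending only on $\rho$, and in section 4 also on $\e$.

The density $\Phi$ is not convex in $g$. However, for $g\ge\gamma:=\sqrt{2/3}$ the modulus $\Phi_{gg}=S_r+g^2$ lies between $c(g^2+f^2)$ and $C(g^2+f^2)$. Let $G(\sigma,f)$ be the root $g\ge\gamma$ of $\Phi_g(g,f)=\sigma$, and put $G=\gamma$ if there is no such root. This function is locally Lipschitz, and analytic where $G>\gamma$.

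We record some consequences of (\ref{EL}), with $\xi=\dot h/h$ and $v=g/w$:
\begin{gather}
\Phi_{gg}\,\dot g=hfS_\theta+2\e wh'^2-gS_r-\rho gf\dot f,\label{gdot}\\
\Big(T-\frac{hp}F\Big)'=\frac{hpg}{F^2}-\frac{2h'^2}{rF},\label{Tid}\\
\dot\xi=\xi\Big[2-\xi-2\Big(1-\frac1m\Big)v\Big]+\frac{F^4S_\theta}{2mw^2},\qquad
\frac{\dot f}f=\xi-1+v,\qquad \frac{\dot w}w=v-1.\label{xi}
\end{gather}

\subsection{Solutions regular on the axis}\label{axis}

Let $n=1$, $\omega=(g-w)/t$ and $\eta=(h-1)/t$. Equation (\ref{gdot}) takes the form
\begin{equation}\label{A}
\dot g=-(g-w)A+t{\cal R},\qquad A=\frac{g^2+(1+\rho)gw+w^2-1-\rho}{3g^2+\rho w^2-1-\rho},
\end{equation}
where ${\cal R}$ is analytic in $t,g,w,\eta,p$. Hence $2t\omega_t+4\omega=J$, with $J={\cal R}+(1-A)\omega$. Notice that $1-A=O(t\omega)$.

Fix $a>\gamma$ and $b\in\mathbb R$. The solutions with $w(0)=a$, $p(0)=-4b$ and bounded $\omega$ are the solutions of
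\begin{gather*}
w=a+\tfrac12\int_0^t\omega\,dt,\qquad p=-4b+\int_0^tw^2hS_\theta\,dt,\\
\eta=\int_0^1\frac{p}{2m}(st)\,ds,\qquad \omega=\tfrac12\int_0^1sJ(st)\,ds.
\end{gather*}
The first two right-hand sides have Lipschitz constant $O(t)$. The third involves only $w$ and $p$. The fourth has Lipschitz constant $O(t)$ with respect to $\omega$. For small $t$ the system is therefore a contraction in a suitably weighted maximum norm, both for continuous and for holomorphic functions.

Thus there is a unique such local solution, and it is analytic in $r^2$, $a$ and $b$. It has
\begin{equation}\label{local}
F=ar+O(r^3),\qquad W=br^2+O(r^4),
\end{equation}
and the fields $\chi^i$, $W_A$ are analytic across the axis. For $\e=0$, the terms of order $r^2$ in (\ref{gdot}) give
\begin{equation}\label{gf}
g-f=\frac{ab\,[2S+3(1+\rho)a^2]}{4(S+a^2)}\,r^2+O(r^4),\qquad S=\tfrac12(1+\rho)(a^2-1).
\end{equation}

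\section{Flux quantization}

Let $S_r^+=\max(S_r,0)$ and $\Phi^+=\frac12(S_r^+)^2+V$. Denote by $I^+$ the functional (\ref{I}) with $\e=0$ and with $\Phi^+$ in place of $\Phi$. Clearly $I^+\le I_\e$, and
\[
|f^2-1|+(g^2-1)_+\le C\sqrt{\Phi^+},\qquad |g^2-1|\le C\sqrt\Phi .
\]
In particular, $(|g|-1)_+$ is bounded both by $C(\Phi^+)^{1/4}$ and by $C(\Phi^+)^{1/2}$. H\"older's inequality on $[0,1]$ and on $[1,r]$ gives
\begin{equation}\label{growth}
|F(r)-F(0)|\le r+C(I^+)^{1/4}+C(I^+\ln r)^{1/2},\qquad r\ge1 .
\end{equation}

Suppose that $I_\e<\infty$. Then $w$ is bounded at infinity. If $h\to0$, we would have $V\to Y/8$ and infinite energy. So $\nu=n$ is impossible.

Suppose also that $g\ge0$ for large $r$, that is, the distant medium is not folded. Then $|g-1|\le C\sqrt\Phi$ there, and the same estimate gives $w\to1$. We now use
\begin{equation}\label{MM}
rV+h'^2/r\ge2\sqrt{V(wh)}\,|h'| .
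\end{equation}
At large $r$, each passage of $h$ across a given compact interval not containing $\pm1$ costs a fixed amount of energy. Hence $h$ has a limit, finite or infinite. This limit must be $\pm1$, since otherwise $V$ stays away from zero. We have proved the following.

\begin{theorem}
No field (\ref{ansatz}) with $W(\infty)=n$ has finite energy. If the energy is finite and $F'\ge0$ for large $r$, then $F/r\to1$, and $W$ tends to $n-1$ or to $n+1$.
\end{theorem}

\section{Nonsingular $2\pi$ vortices}

Let $n=1$ and $\e>0$. We follow the solution (\ref{local}) for
\begin{equation}\label{data}
1-\delta<a\le1,\qquad 0\le b<\delta,\qquad (a,b)\ne(1,0),
\end{equation}
with $\delta$ small. The excluded point is the undeformed medium.

\subsection{Departure from the undeformed state}

Put $D=fS_\theta-\sigma$. Linearization at $F=r$, $h=1$ gives
\[
h'=\frac{rp}{2(1+\e r^2)},\quad p'=r(\sigma+D),\quad r\sigma'=D,\quad (r^2D)'=Yr(h-1+rh').
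\]
The initial values are $h=1$, $D=0$, $\sigma=(1+\rho)(a-1)\le0$ and $p=-4b\le0$. All the coefficients are positive, so successive approximations show that $h-1$, $p$, $\sigma$ and $D$ are negative for $r>0$. For $r\ge1$ we then have
\[
(r^2Dp)'\ge crp^2+r^3D^2\ge c\,r^2Dp .
\]
Thus the linearized solution grows exponentially.

For the exact equations use $y=(u,q,\sigma,w-1)$, where $u=1-f$ and $q=-p/r$. For small $y$ and $r\ge1$,
\[
y'=A_0y+O(|y|^2+|y|/r),\qquad A_0y=\Big(\frac q{2\e},\,Yu-\rho\sigma,\,0,\,0\Big),
\]
and moreover $|\sigma'|+|w'|\le C|y|/r$. The matrix $A_0$ is diagonalizable, with eigenvalues $\kappa,-\kappa,0,0$, where $\kappa=\sqrt{Y/2\e}$.

Write $y=y_+(1,2\e\kappa,0,0)+y_-$, where $y_-$ lies in the other eigenspaces and is measured in an eigenbasis. Fix a small $\alpha>0$. For large $R$ and small $d$, the cone $|y_-|\le\alpha y_+$ is forward invariant as long as $r\ge R$ and $y_+\le d$. In this cone $y_+'\ge\kappa y_+/2$.

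If a linearized solution satisfied $|y_-|\ge\frac\alpha2|y_+|$ for all large $r$, it would obey $|y_-|'\le C|y_-|/r$ and grow at most polynomially. Ours therefore enters the cone $|y_-|\le\frac\alpha2y_+$ and stays there, the sign of $y_+$ being fixed by $q>0$. This cone is convex, so one radius $R$ serves for all nonnegative combinations of the two basic initial data. By smooth dependence on $a$ and $b$, the exact solution lies in the cone $|y_-|\le\alpha y_+$ at $R$ when $\delta$ is small.

Hence $y_+$ reaches $d$ at some radius $r_1$, and $r_1\to\infty$ as $\delta\to0$. On $[R,r_1]$ we have $|y|\le Ce^{-\kappa(r_1-r)/2}$. At $r=r_1$, therefore,
\begin{equation}\label{exit}
0<f<1,\qquad hp\le-cr_1,\qquad |\sigma|+|w-1|\le\frac C{r_1},\qquad \int_0^{r_1}\frac{h'^2}r\,dr\le C .
\end{equation}

\subsection{Continuation to infinity}

Define
\[
U=\frac{mh'^2}{r^2},\qquad Z=U+(g-w)\sigma-\Phi,\qquad L=Z+\frac{hp}{2r^2}.
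\]
Differentiation with the help of (\ref{EL}) yields
\begin{gather}
(r^2Z)'=2h'^2/r-2r\Phi,\label{virial}\\
\dot L=-\Big(1-\frac2m\Big)U-\frac Y4f^2(1-f^2)+\frac\rho2f^2S_r-2(g-w)\sigma-\frac{hp}{r^2}.\label{Ldot}
\end{gather}
By (\ref{exit}) and (\ref{virial}), $L(r_1)\le-c/r_1+C/r_1^2$. Let $K$ be a large constant. For large $r_1$ the inequalities
\begin{equation}\label{trap}
|\sigma|<K/r_1,\qquad |f|<1,\qquad \Lambda:=L+K|w-1|/r_1<-r_1^{-3/2}
\end{equation}
hold at $r_1$. While they hold, $g^2=1+\rho(1-f^2)+2\sigma/g$. So $g$, and with it $w$, stays in $(0.9,1.5)$. We show that none of the three inequalities can be the first to fail.

(i) Since $|hp|\le Cr\sqrt U$, the condition $\Lambda<0$ bounds $U$. It therefore bounds $h'$ and $hp/F$, independently of $K$ when $r_1$ is large. By (\ref{Tid}),
\begin{equation}\label{Tlog}
|T|\le C_1[1+\ln(r/r_1)]\le C_1r/r_1,
\end{equation}
with $C_1$ independent of $K$. The choice $K=2C_1$ preserves the first inequality.

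(ii) We have $(g-w)\sigma+K|w-1|/r_1\ge(g-1)\sigma$ and $U+hp/2r^2\ge-C/r_1^2$. Also $|g-1|\le C(1-f^2+|\sigma|)$. Hence $\Lambda\ge-C(1-f^2)^2-C/r_1^2$, and so
\[
1-f^2\ge c\,r_1^{-3/4}.
\]
This preserves the second inequality.

(iii) At a point where $\Lambda=-r_1^{-3/2}$ we have $U=V+O(1/r_1)$. Thus
\[
U+f^2(1-f^2)\ge c(1-f^2)-C/r_1\ge c\,r_1^{-3/4}.
\]
By (\ref{Ldot}), $\dot\Lambda\le-cr_1^{-3/4}+C/r_1<0$ almost everywhere near that point. This level cannot be reached from below.

So (\ref{trap}) holds for all $r\ge r_1$, and the solution is global.

\subsection{Asymptotic behaviour}

By (\ref{Tlog}), the last three terms of (\ref{Ldot}) are $O(r^{-1}\ln r)$. Since $L$ is bounded, it has a limit, and
\[
\int^\infty[U+f^2(1-f^2)]\,\frac{dr}r<\infty .
\]
The limit is negative by (\ref{trap}), and $L=U-V+o(1)$. Along a sequence on which $U+f^2(1-f^2)\to0$, we must therefore have $f\to0$. So the limit is $-V(0)$, and $U+V(0)-V(f)\to0$. It follows that $U,f\to0$ and $g,w\to N_0$.

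To find the rate, put $X=L+V(0)$ and $X_0=U+Yf^2/4$. Both $X-X_0$ and $\dot X+X_0$ are
\[
O\big(X_0^2+X_0/r+\sigma^2+|\sigma||g-w|\big).
\]
First this gives $\dot X=-(1+o(1))X+O(r^{-1}\ln r)$, so that $X$, $X_0$, $g-N_0$ and $w-N_0$ are $O(r^{-3/4})$. Then it gives $\dot X=-X+O(r^{-3/2})$, so that $X_0=O(1/r)$.

Finally, the first equation (\ref{EL}) now reads
\[
h''+O(1/r)\,h'+\Big[\frac Y{4\e}+o(1)\Big]h=0 .
\]
Its nontrivial solutions oscillate, with half-period tending to $2\pi\sqrt{\e/Y}$. Returning to dimensional variables, we obtain the following.

\begin{theorem}
For all $\lambda,\mu,s_1,s_2>0$ there is $\delta>0$ such that every pair (\ref{data}) gives a solution with $n=1$ that is real-analytic in the whole plane. As $r\to\infty$, it has $F/r\to N_0$ and $W=1+O(r^{-1/2})$. The function $1-W$ changes sign infinitely often, and the distance between consecutive zeros tends to $\sqrt2\,\pi l_\phi/N_0$.
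\end{theorem}

\section{Vortices of finite energy}

Guided by Theorem 1, we look for solutions with $h(\infty)=-1$. For $n=0,1$, let ${\cal A}_n$ be the set of locally absolutely continuous pairs $(F,h)$ such that
\[
F(0)\ge0,\qquad F'\ge\gamma,\qquad h(0)=n,\qquad h\ \mbox{has a zero in }[0,\infty).
\]
The last condition is automatic for $n=0$. For $n=1$, finite energy forces $F(0)=0$. The constraint $F'\ge\gamma$ restores convexity, and the main task is to show that the minimizer does not touch it.

\subsection{Energy minima}

On ${\cal A}_n$ the integrands of $I_\e$ and $I^+$ are continuous, nonnegative and convex in $(g,h')$. Both functionals are therefore weakly lower semicontinuous \cite{Dac}. An energy bound makes $F$ and $h$ equicontinuous on bounded intervals. In particular,
\begin{equation}\label{hbound}
|h-n|\le r\sqrt{I^+/2}.
\end{equation}
To obtain a minimizer it remains to bound $F(0)$ when $n=0$, and the position of the zero when $n=1$.

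\medskip
1. Let $n=0$, let $\e>0$ be small, and write $F_0=F(0)$. Take the trial field
\[
F=F_0+r,\qquad f=-\min(r/\sqrt\e,1),\qquad F_0^2=\e^{-1}\ln(1/\e).
\]
It has $F|h'|\le2r/\sqrt\e$ for $r<\sqrt\e$, and $F|h'|=F_0/F$ beyond. Hence
\begin{equation}\label{upper}
I_\e\le\frac\e{16}+(\e+F_0^{-2})\Big[2+\ln\Big(1+\frac{F_0}{\sqrt\e}\Big)\Big]=(1+o(1))\,\e\ln\frac1\e .
\end{equation}

Now take any pair in ${\cal A}_0$ with small energy $I=I_\e$. Then $|f|\ge\frac12$ somewhere in $(0,1]$, and (\ref{growth}), (\ref{hbound}) give
\begin{equation}\label{F0}
F_0\ge(2I)^{-1/2}-C .
\end{equation}
Put $z=rf$, so that $Fh'=z'-gh$. We have
\[
\int_0^{F_0}\frac{g^2h^2}r\,dr\le F_0^{-2}\int_0^{F_0}rg^2f^2\,dr\le C .
\]
The inequalities of Hardy and Schwarz give
\[
\int_0^{F_0}\frac{z'^2}r\,dr\ge\int_0^{F_0}\frac{z^2}{r^3}\,dr\ge\int_{\sqrt I}^{F_0}\frac{f^2}r\,dr\ge\ln\frac{F_0}{\sqrt I}-C .
\]
Therefore $\sqrt{I/\e}\ge[\ln(F_0/\sqrt I)-C]^{1/2}-C$. At fixed $\e$ this bounds $F_0$, so a minimizer exists. Together with (\ref{upper}) and (\ref{F0}) it also gives
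\begin{equation}\label{I0}
\min_{{\cal A}_0}I_\e=(1+o(1))\,\e\ln\frac1\e,\qquad F_0\to\infty\qquad(\e\to0).
\end{equation}

\medskip
2. Let $n=1$ and $I_w=4\int_0^1\sqrt{V(f)}\,df$. Consider pairs with bounded $I^+$ and with zeros $r_j\to\infty$. By (\ref{growth}), $w\le1+o(1)$ on $[r_j/2,2r_j]$. This interval contains points on both sides of $r_j$ at which $|f|=1+o(1)$. By (\ref{MM}), $\liminf I^+\ge I_w$. It is thus enough to find a pair with energy below $I_w$.

The function $f_*(\tau)=-\tanh(\tau\sqrt{Y/8})$ satisfies
\[
\int(V+f_*'^2)\,d\tau=I_w,\qquad f_*''=-\tfrac Y4f_*(1-f_*^2).
\]
Take $t_0$ large and $f=f_*(t-t_0)$, divided by $f_*(-t_0)$ when $t<t_0$. Put
\[
g=[1+\rho(1-f^2)]^{1/2},\qquad w(t)=\int_0^1g(ts^2)\,ds,\qquad h=f/w .
\]
Then $S_r=0$. With $j=1-1/w$,
\[
I_0=\int_0^\infty\big[V+(f_t-(fj)_t)^2\big]\,dt .
\]
The function $g-1$ and its derivative decay exponentially away from $t_0$, and $w_t=(g-w)/2t$. Hence $\int(fj)_t^2\,dt=O(t_0^{-2})$. Moreover, $2t_0\,j(t_0+\tau)$ converges boundedly, together with its derivative, to
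\[
Q(\tau)=\int_{-\infty}^\tau\big\{[1+\rho(1-f_*^2)]^{1/2}-1\big\}\,d\tau>0 .
\]
An integration by parts in the cross term gives
\[
I_0=I_w-\frac Y{4t_0}\int f_*^2(1-f_*^2)Q\,d\tau+o(1/t_0)<I_w .
\]
Fix such a $t_0$. The pair has $h'=O(r^{-2})$ at infinity, so $I_\e<I_w$ for small $\e$ as well. Thus $I^+$, and $I_\e$ for small $\e$, attain their minima on ${\cal A}_1$. The zeros of the minimizers are bounded uniformly in $\e$.

\subsection{Equilibrium conditions}

Consider any of these minimizers. For $I^+$, replace $S_r$ by $S_r^+$ in $\Phi_g$ and in $S_\theta$. The energy depends only on $|h|$, so we may take $h\le0$ after its first zero. Since $h$ cannot vanish identically there, all small compactly supported variations of $h$ are admissible. They give the first equation (\ref{EL}). In particular, the zeros of $h$ in $(0,\infty)$ are simple. There is one for $n=1$ and none for $n=0$.

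Next vary $F$ at fixed $f$:
\[
F\to F+s\psi,\qquad h\to hF/(F+s\psi).
\]
Here $\psi(0)=0$, and $\psi'$ is bounded with compact support in $(0,\infty)$. The first variation equals $\int(r\Phi_g-T)\psi'\,dr$, where now
\begin{equation}\label{Tdef}
T=\frac{hp}F+\int_r^\infty\Big(\frac{2h'^2}{rF}-\frac{hpg}{F^2}\Big)dr .
\end{equation}
The differentiation and the absolute convergence of the integral are justified by the bound $mh^2g^2/(rF^4)\le C(1+\Phi^+)/r^3$ for $r\ge1$.

This $T$ satisfies (\ref{Tid}), and hence the second equation (\ref{EL}). Since $\int^\infty g\,dr/F=\infty$, it tends to zero along some sequence $r\to\infty$. We may take $\psi'\ge0$ anywhere, and $\psi'$ of either sign where $g$ stays away from $\gamma$. Thus, with $\sigma=T/r$,
\begin{equation}\label{KT}
\sigma\le\Phi_g,\qquad \sigma=\Phi_g\ \mbox{ where }g>\gamma .
\end{equation}

For $I_\e$ this means $g=G(\sigma,f)$. Then $g$ is locally Lipschitz, (\ref{gdot}) holds where $g>\gamma$, and $\dot g=0$ almost everywhere else. Relations (\ref{xi}) hold in all cases. If $g>\gamma$ everywhere, the minimizer solves the field equations.

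\subsection{Far zone}\label{far}

Consider a minimizer of $I_\e$ with energy at most $I_w$. Where $f^2\ge\frac43$ we have $S_\theta\ge cg^2$. Let $\zeta=\dot f/f$. If also $\zeta=0$, then $\xi=1-v$, and (\ref{gdot}) gives $\dot g\ge-gS_r/\Phi_{gg}\ge-g$. The alternative $\dot g=0$ obeys the same bound. From (\ref{xi}) we find
\[
\dot\zeta\ge1-2v^2-2\Big(1-\frac1m\Big)v(1-v)+\frac{cF^4}{2m}v^2\ge\frac12 ,
\]
provided that $F\ge F_*$ and $\e\le F_*^{-2}$, for a suitable $F_*(\rho)$. By continuity, $\dot\zeta\ge\frac14$ almost everywhere near such a point.

Suppose now that
\begin{equation}\label{start}
F(R)\ge F_*,\qquad f(R)^2<\tfrac43 .
\end{equation}
If $f^2$ reached $\frac43$ beyond $R$, then $\zeta$ would stay positive from there on, and the energy would be infinite. So $f^2<\frac43$ on $[R,\infty)$.

Let $g(r_1)=\gamma$ at some $r_1\ge R$. By (\ref{KT}), $\sigma(r_1)\le-\delta_*$, where $\delta_*=\gamma(1-\rho)/6$. The product $f^2S_\theta$ is bounded below, so
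\begin{equation}\label{Tlow}
T'\ge-C/w\ge-C/\gamma .
\end{equation}
Hence $\sigma\le-\delta_*/2$ on $[(1-c)r_1,r_1]$. On this interval either $g=\gamma$ or $\Phi_g=\sigma$, and in both cases $\Phi\ge c$. The energy is then at least $cr_1^2$. Thus, under (\ref{start}), every contact point $r_1\ge R$ satisfies
\begin{equation}\label{contact}
\sigma(r_1)\le-\delta_*,\qquad r_1\le R_*(\rho).
\end{equation}

The same reasoning shows that $\sigma\to0$ at infinity. Indeed, by (\ref{Tlow}) a value $|\sigma(r_1)|\ge\delta'$ forces $|\sigma|\ge\delta'/4$ on an adjacent interval of length proportional to $r_1$. By Theorem 1, $f\to-1$. Hence $g\to1$, and both stresses vanish at infinity.

\subsection{The $2\pi$ vortex}

Let $n=0$. Hardy's inequality gives $\int_0^1f^2\,dr/r<\infty$. Since also $\int_0^1rS_\theta^2\,dr<\infty$, the derivative $p'=FfS_\theta$ is integrable at the origin. So $p$ is continuous there, $h=O(r^2)$ and $f=O(r)$.

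Because $F_0>0$, the variation $\psi\equiv1$ is admissible with either sign of $s$. It shows that the integral in (\ref{Tdef}) vanishes at $r=0$. Thus $T(0)=0$, and (\ref{Tlow}) with $w\ge F_0/r$ gives $\sigma\ge-Cr/F_0$.

For small $\e$, conditions (\ref{start}) hold for all small $R>0$, by (\ref{I0}). According to (\ref{contact}), a contact point would satisfy $cF_0\le r_1\le R_*$. This is impossible for large $F_0$. So $g>\gamma$ everywhere, and the minimizer is a solution.

Near the axis, (\ref{EL}) gives $T=O(r^2)$. Hence $g\to N_0$, and both stresses are $O(r)$. The field strength $F_{12}=-p/2m$ is continuous. The field equations therefore hold across the axis in the sense of distributions.

\subsection{The $4\pi$ vortex}

Let $n=1$. We treat in turn the axis, the case $\e=0$, and small $\e$.

\medskip
1. {\it The axis.} Let the energy be at most $I_w$, let $\e\le1$, and let $g=G(\sigma,f)$ near the axis. By (\ref{hbound}), $h\ge\frac12$ on a fixed interval $(0,r_*)$. There $|p'|=rf^2|S_\theta|/h\le Cr(1+\Phi^+)$, and $\int rp^2\,dr\le C$. Hence $|p|\le C$ and $|h-1|+|\dot h|\le Cr^2$.

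In (\ref{A}) we then have $c\le A\le C$ and $|{\cal R}|\le C(g+w)$. Where $g>\gamma$, this gives
\[
\dot v/v=-(v-1)(1+A/v)+O(r^2)(1+1/v).
\]
Almost everywhere else, $\dot v/v=-(v-1)$. So for a large constant $C_2$, the inequality $|v-1|>C_2r^2$ implies
\[
{\rm sign}(v-1)\,\dot v/v\le-\tfrac12|v-1| .
\]
If the inequality held at one point, it would persist towards the axis, and $v$ would tend to $\infty$ or to $0$. By (\ref{xi}), the first case gives $w\to0$, contrary to $w\ge\gamma$. The second gives $w\ge r^{-3/4}$ for small $r$, and infinite energy. Therefore
\begin{equation}\label{reg}
g=a(1+O(r^2)),\qquad w=a(1+O(r^2))
\end{equation}
for some $a$, with constants uniform in $\e$. If $a>\gamma$, the solution near the axis is the analytic one of section \ref{axis}.

\medskip
2. {\it The case $\e=0$.} We show that every minimizer of $I^+$ satisfies
\begin{equation}\label{taut}
T>0,\qquad g>\max(1,|f|)\qquad(r>0).
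\end{equation}
It then minimizes $I_0$ too, and solves the field equations.

Write $k=|h|$. By (\ref{KT}), $g=G(\sigma,f)$ and $S_r>0$ where $T>0$, while $g=\gamma$ where $T<0$. Where $T\le0$ we have $S_r^+=S_r^+(\gamma,f)$, so $S_\theta$ has the sign of $|f|-1$. It follows that $S_\theta$ is continuous and $g$ is locally bounded.

We use twice the following remark: {\it one cannot have $\xi(r_1)>0$ and $|f|\ge1$ on $[r_1,\infty)$.} Indeed, $S_\theta\ge0$ would make $|p|$ nondecreasing, and the energy would be infinite.

(i) {\it $F\ge r$, $k<1$ for $r>0$, and $p(0)<0$.} Replace $F$ by $\max(F,r)$ and truncate $h$ to $[-1,1]$. Where $F\ge r$, this can only lower $|f|$ to $w\ge1$, which does not raise $\Phi^+$. Where $F<r$, the new density is $V(\min(k,1))\le V(f)$. The energy strictly decreases unless $k\le1$ and $F\ge r$.

Now $S_\theta\ge-Y(1-k)$. Hence $(1-k)_{tt}\le\frac12Yw^2(1-k)$ away from the zero of $h$, and $w^2$ is integrable near $t=0$. If $1-k$ and its $t$-derivative vanished at some $t\ge0$, Gronwall's inequality would give $k\equiv1$. This proves (i).

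(ii) {\it $T\ge0$.} Suppose that $T<0$ on a maximal interval. There $g=\gamma$, so by (i) the interval does not start at the axis. On it, $T$ falls from zero and later returns to zero, at least along a sequence. So $|f|<1$ at some point and $|f|>1$ at a later one.

Let $(r_2,r_3)$ be the component of $\{|f|>1\}$ containing the latter point. Then $g=\gamma$ near $r_2$. By (\ref{xi}), $\xi+\gamma k\ge1$ at $r_2$, and so $\xi(r_2)>0$. On $(r_2,r_3)$ we have $\dot\xi>\xi(2-\xi)$ and $\dot k=\xi k$. Thus $\xi$ stays positive, and $\xi+\gamma k$ increases whenever $\xi<2$.

If $r_3$ is finite, it follows that $\xi+\gamma k>1$ at $r_3$. Just before $r_3$ we then have $\dot f/f\ge\xi-1+\gamma k/|f|>0$, which is absurd. The case $r_3=\infty$ contradicts the remark. This proves (ii).

(iii) At a zero of $T$ we now have $|f|=1$, since otherwise $T$ would be strictly monotone nearby. Hence $\hat g=G(\sigma,f)$ is continuous, equals $g$ where $T>0$, and equals $1$ where $T=0$. Let
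\[
N=\{r>0:\ |f|\ge\hat g\}.
\]
This set contains the zeros of $T$. Since $S_r(\hat g,f)\ge0$, we have $|f|\ge1$ on $N$, and (\ref{taut}) holds off $N$. It remains to show that $N$ is empty.

First, $N$ contains no interval $(0,r_0)$. Otherwise $T$ would be nondecreasing there, and there are two possibilities. If $T\equiv0$ near the axis, then $f\equiv1$, and (i) gives $g=(1-\xi)/h>1$, contrary to (\ref{KT}). If $T>0$ near the axis, then (\ref{reg}) and (\ref{gf}) apply with $a\ge1$ and $b>0$. They give $g>f$, again a contradiction.

(iv) If $N$ is not empty, some $r_1\in N$ is therefore the right end of an interval disjoint from $N$. Put
\[
x=\ln\frac{|f|}{\hat g},\qquad H=\xi-(1-k)\frac{2f^2}{3f^2-1}.
\]
At points off $N$ but near it, (\ref{gdot}) and (\ref{xi}) give
\begin{equation}\label{x}
\dot x=\frac{(1+\rho)(3f^2-1)}{2\Phi_{gg}}\,H+O(|x|).
\end{equation}
Since $x$ rises to zero at $r_1$, we get $H(r_1)\ge0$. In particular, $\xi(r_1)>0$.

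At any point of $N$ with $H=0$ we have $0<\xi<1$, $f^2\ge1$ and $\dot f/f\ge\xi-1$. Therefore
\[
\dot H\ge\xi(2-\xi)+\frac{2\xi}{3f^2-1}\,\frac{\dot f}f\ge\xi(2-\xi)+\xi(\xi-1)=\xi>0 ,
\]
and $\dot H>0$ almost everywhere nearby.

So $H$ remains nonnegative just beyond any point of $N$ at which $H\ge0$. By (\ref{x}) and Gronwall's inequality, $x$ cannot become negative there. Hence $[r_1,\infty)\subset N$, which contradicts the remark. This proves (\ref{taut}). By step 1, the solution is analytic on the axis.

\medskip
3. {\it Small $\e$.} Modify a minimizer of $I_0$ for $t\ge t_1$ as follows. Put $g=1$, take $f$ linearly to $-1$ on $[t_1,t_1+1]$, and keep $f=-1$ afterwards. The energy $I_0$ of this part is $O((1+f(t_1))^2+1/t_1)$, which tends to zero. The modified pair has $\int F^2h'^2\,dr/r<\infty$. Consequently
\[
\limsup_{\e\to0}\,\min I_\e\le\min I_0=\min I^+ .
\]

Take any sequence $\e_j\to0$ with minimizers $(F_j,h_j)$. A subsequence converges locally uniformly to a pair $(F,h)\in{\cal A}_1$. By lower semicontinuity this pair minimizes $I^+$, and so it obeys (\ref{taut}).

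On compact subintervals of $(0,\infty)$, the functions $S_{\theta}$ are bounded in $L^2$. By (\ref{EL}) and (\ref{Tdef}), $p_j$ and $T_j$ are then bounded in $H^1$. Along a further subsequence, $g_j=G(T_j/r,f_j)$ therefore converges locally uniformly. Its limit is $g>1$.

Choose $r_0$ small. Since $w(r_0)\ge1$, (\ref{reg}) gives $g_j\ge0.9>\gamma$ on $(0,r_0]$ for large $j$. Choose $R>R_*$ with $F(R)>F_*$ and $f(R)^2<\frac43$. By (\ref{contact}), $g_j>\gamma$ on $[R,\infty)$. Uniform convergence covers $[r_0,R]$.

The sequence was arbitrary, so the constraint is inactive for all small $\e$, and $a>\gamma$ in (\ref{reg}). This completes the proof of the following.

\begin{theorem}
For all $\lambda,\mu>0$ there is $\e_0>0$, depending only on $\lambda/\mu$, such that for $0<\e\le\e_0$ and $n=0,1$ the energy attains its minimum on ${\cal A}_n$ at a solution of the field equations. This solution has finite energy, $F'>\gamma$, $W(0)=0$ and $W(\infty)=n+1$. Its stresses and field strength are continuous in the whole plane, and the stresses vanish at infinity.

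(i) For $n=1$ the flux is $4\pi$, and $\chi^i$ and $W_A$ are real-analytic everywhere. This solution also exists for $s_1=0$.

(ii) For $n=0$ the flux is $2\pi$, and $\chi^i$ is Lipschitz continuous, with a conical point on the axis. At fixed $\lambda/\mu$,
\[
{\cal E}=(1+o(1))\,4\pi\mu\,l_\phi^2\,\ln\frac{l_W}{l_\phi}\qquad\mbox{as }\ \frac{l_W}{l_\phi}\to\infty .
\]
\end{theorem}

\section{Conclusion}

The vortex proposed in \cite{PO} was required both to be regular on the axis and to have finite energy. With $n=\nu=1$, the first requirement is met by a two-parameter family of solutions, and the second by no field at all. The reason lies in a difference from the Higgs model. There the covariant derivative vanishes in the vacuum, whereas here it must be an orthogonal matrix. Complete screening of the winding gives $f=0$, which is a local maximum of $V$. This accounts for the oscillating tail and for an energy proportional to the area.

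The model nevertheless has vortices with bounded stresses, finite energy and quantized flux. They need neither a core radius nor an outer radius. In the energy of the $2\pi$ vortex, the usual ratio of cut-offs is replaced by the ratio of the two lengths of the theory.

Some limits of these results should be stated. The threshold $\e_0$ has not been computed, and we have not decided whether finite-energy vortices exist for larger $\e$. Minimality is proved only within ${\cal A}_n$, so stability against perturbations without axial symmetry remains open. Finally, the energy (\ref{energy}) does not restrict the sign of $\det B=gf$. This determinant vanishes identically for the singular vortex of \cite{O92}, oscillates for the vortices of Theorem 2, and changes sign on one circle for the $4\pi$ vortex. For $n=0$, the symmetry $W\to-W$ gives a vortex of flux $-2\pi$ with the same energy and with $\det B>0$ everywhere off the axis.

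\begin{thebibliography}{99}
\bibitem{NO} Nielsen H B and Olesen P 1973 {\it Nucl. Phys.} B {\bf 61} 45
\bibitem{BC} Berger M S and Chen Y Y 1989 {\it J. Funct. Anal.} {\bf 82} 259
\bibitem{deWit} de Wit R 1973 {\it J. Res. Nat. Bur. Stand.} A {\bf 77} 607
\bibitem{Povstenko} Povstenko Yu Z 1995 {\it Int. J. Eng. Sci.} {\bf 33} 575
\bibitem{GA} Gutkin M Yu and Aifantis E C 1999 {\it Phys. Stat. Sol.} (b) {\bf 214} 245
\bibitem{Lazar} Lazar M 2003 {\it Phys. Lett.} A {\bf 311} 416 (arXiv:cond-mat/0303529)
\bibitem{Katanaev} Katanaev M O 2021 {\it Proc. Steklov Inst. Math.} {\bf 313} 78 (arXiv:2108.07177)
\bibitem{KE} Kadi\'c A and Edelen D G B 1983 {\it A Gauge Theory of Dislocations and Disclinations} (Berlin: Springer)
\bibitem{EL} Edelen D G B and Lagoudas D C 1988 {\it Gauge Theory and Defects in Solids} (Amsterdam: North-Holland)
\bibitem{O92} Osipov V A 1992 {\it Phys. Lett.} A {\bf 164} 327
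\bibitem{Kon} Konoplich R V, Selivanov E V and Zhukov V P 1992 {\it Phys. Lett.} A {\bf 167} 75
\bibitem{O93} Osipov V A 1993 {\it J. Phys. A: Math. Gen.} {\bf 26} 1375
\bibitem{PO} Pudlak M and Osipov V A 2000 {\it Nonlinearity} {\bf 13} 459 (arXiv:patt-sol/9903003)
\bibitem{Dac} Dacorogna B 2008 {\it Direct Methods in the Calculus of Variations} 2nd edn (New York: Springer)
\bibitem{Modica} Modica L 1987 {\it Arch. Rational Mech. Anal.} {\bf 98} 123
\bibitem{Ball} Ball J M 1982 {\it Phil. Trans. R. Soc. Lond.} A {\bf 306} 557
\bibitem{Pipkin} Pipkin A C 1986 {\it IMA J. Appl. Math.} {\bf 36} 85
\bibitem{LDR} Le Dret H and Raoult A 1995 {\it Proc. R. Soc. Edinburgh} A {\bf 125} 1179
\end{thebibliography}

\end{document}
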